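\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Kn}{\mathcal K^n}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Brunn-Minkowski inequalities for affine chord integrals]
{Brunn-Minkowski inequalities for affine chord integrals of all orders}
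\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine chord integral; Brunn-Minkowski inequality; radial mean body;
covariogram; dual mixed volume; Minkowski problem}
\subjclass[2020]{52A40; 52A22; 52A39}

\begin{abstract}
The affine chord integral of order $q$ is the power mean of directional chord
integrals that is invariant under volume-preserving affine maps. It is a product
of powers of the volumes of a convex body and of one of its radial mean bodies.
We prove its Brunn-Minkowski inequality for every $q>0$, in every dimension and
without symmetry assumptions, with equality only for homothetic bodies. The
corresponding inequality for Euclidean chord integrals is known to fail for large
$q$. The proof combines a second-variation estimate, which extends the convexity of
radial mean bodies to moving bodies, with the logarithmic Brunn-Minkowski
inequality for level sets of the covariogram. As consequences, we obtain Minkowski
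and Urysohn inequalities and the uniqueness of a convex body with given affine
chord measure, for every $q>1$. We also treat dual mixed volumes of radial mean
bodies.
\end{abstract}

\maketitle

\section{Introduction}

Many Euclidean functionals of the Brunn-Minkowski theory are averages of
directional quantities. When the arithmetic mean is replaced by a suitable power
mean, the average becomes an affine invariant. Surface area leads in this way to
the volume of the polar projection body, and the quermassintegrals lead to
Lutwak's affine quermassintegrals; see \cite{Schneider}. This paper concerns the
affine invariants that arise from chord integrals, and their behavior under
Minkowski addition.

Let $\Kn$ be the class of convex bodies in $\R^n$, $n\geq2$, let $\sigma$ be the
uniform probability measure on $\Sn$, and let $\omega_n$ be the volume of the unit
ball $B^n$. For $K\in\Kn$, $u\in\Sn$ and $q>0$, put
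\[
 X_K(y,u)=|K\cap(y+\R u)|,\qquad
 Z_q(K,u)=\int_{u^\perp}X_K(y,u)^q\dd y .
\]
The \textit{chord integral} $I_q(K)$ is the mean of $Z_q(K,\cdot)$ with respect to
$\sigma$. Its first variation is the chord measure of Lutwak, Xi, Yang, and Zhang
\cite{LXYZ}. In connection with the uniqueness problem for these measures, Huang,
Yang, and Zhang \cite{HYZ} asked for Brunn-Minkowski inequalities for chord
integrals. Li, Wan, and Zhang \cite{LWZ} proved that $I_q^{1/(n+q-1)}$ is concave
for $q\in[1,n+2]\cup\{n+3\}$, and Liu, Lu, and Sun \cite{LLS2} enlarged the range
to $0<q\leq n+3+\eta_n$ for some $\eta_n>0$. Little room remains, since concavity
fails for $q>n+1+\beta_*$, where $\beta_*\simeq2.88$; see \cite{LWZ}.

We call
\begin{equation}\label{def-A}
 \A_q(K)=\left(\int_{\Sn}Z_q(K,u)^{\frac n{q-1}}\dd\sigma(u)\right)^{\frac{q-1}n},
 \qquad q>0,\quad q\neq1,
\end{equation}
the \textit{affine chord integral} of $K$, and we set $\A_1(K)=|K|$. Like $I_q$,
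it is homogeneous of degree $n+q-1$, and the two functionals agree on balls. Its
geometric meaning comes from the \textit{radial mean bodies} $R_pK$ of Gardner and
Zhang \cite{GZ}, whose radial functions are given by
\[
 \rho_{R_pK}(u)^p=\frac1{|K|}\int_K\rho_{K,x}(u)^p\dd x
 =\frac{Z_{p+1}(K,u)}{(p+1)|K|},\qquad p>-1,\quad p\neq0 .
\]
Here $\rho_{K,x}$ is the radial function of $K$ about $x$. Indeed,
\begin{equation}\label{A-radial}
 \A_q(K)=q\,|K|\left(\frac{|R_{q-1}K|}{\omega_n}\right)^{\frac{q-1}n}.
\end{equation}
The operator $R_p$ commutes with invertible linear maps, so $\A_q$ is invariant
under volume-preserving affine maps. After normalization, the bodies $R_pK$ join
the polar projection body ($p\to-1$) to the difference body ($p\to\infty$). They
are convex, by \cite{GZ} and a theorem of Ball \cite{Ball} for $p>0$, and by
Langharst \cite{Langharst} for $p<0$. The sharp isoperimetric inequalities for
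their volumes are due to Haddad and Ludwig \cite{HL1,HL2}.

Our main result shows that the threshold of the Euclidean theory disappears in the
affine theory.

\begin{thm}\label{thm-main}
Let $K,L\in\Kn$ and $0<t<1$. For every $q>0$,
\begin{equation}\label{BM-A}
 \A_q((1-t)K+tL)^{\frac1{n+q-1}}
 \geq(1-t)\A_q(K)^{\frac1{n+q-1}}+t\A_q(L)^{\frac1{n+q-1}},
\end{equation}
with equality exactly when $K$ and $L$ are homothetic.
\end{thm}

\begin{rem}
The content of the theorem is the range $q>1$. For each $u$, the functional
$Z_q(\cdot,u)^{1/(n+q-1)}$ is concave, and $\A_q^{1/(n+q-1)}$ is the power mean of
these functionals with exponent $n(n+q-1)/(q-1)$. For $q<1$ this exponent is
negative and \eqref{BM-A} is elementary, just as for affine quermassintegrals. For
$q>1$ it is larger than $n$, and such means do not preserve concavity. The values
$q=1$ and $q=n+1$ reduce to the classical inequality, since
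$\A_{n+1}(K)=I_{n+1}(K)$ is a multiple of $|K|^2$.
\end{rem}

The proof also applies to dual mixed volumes of radial mean bodies. For an
origin-symmetric $M\in\Kn$, $q>1$ and $0<r\leq n$, define
\[
 \A_{q,r}(K;M)=\left(\int_{\Sn}Z_q(K,u)^{\frac r{q-1}}
 \rho_M(u)^{n-r}\dd\sigma(u)\right)^{\frac{q-1}r}.
\]

\begin{thm}\label{thm-dual}
Let $q>1$ and $0<r\leq n$. Set $\gamma=r/(q-1)$ and $N=\lfloor\gamma\rfloor$, and
assume that
\begin{equation}\label{condition}
 (\gamma-N)\gamma\leq N+\frac rn .
\end{equation}
Then, for every origin-symmetric $M\in\Kn$, inequality \eqref{BM-A} and its
equality condition hold with $\A_{q,r}(\cdot\,;M)$ in place of $\A_q$.
\end{thm}

Since $(\gamma-N)\gamma<N+1$, condition \eqref{condition} always holds for $r=n$,
which is the case of Theorem~\ref{thm-main}. It also holds when $\gamma$ is an
integer and when $(q-1)^2\geq rn$. For $M=B^n$, the case $\gamma=1$ is the range
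$1<q\leq n+1$ of \cite[Theorem~1.1]{LWZ}, and the limit $q\to\infty$ is the
inequality of Sadovsky and Zhang \cite{SZ} for dual quermassintegrals of symmetric
bodies.

For $q>1$, we rely on the logarithmic Brunn-Minkowski inequality, conjectured in
\cite{BLYZ} and proved in the recent preprint \cite{OpenAI}. Liu, Lu, and Sun
\cite{LLS1} have obtained its analogue for Euclidean chord integrals of symmetric
bodies. As in \cite{LWZ}, we avoid any symmetry assumption by working with the
level sets of the covariogram. If $\gamma$ is an integer, then $Z_q^\gamma$ is an
integral over $\gamma$ such level sets, and Pr\'ekopa's theorem applies. The
difficulty lies in the fractional factor $Z_q^{\gamma-N}$, which is the whole
integrand when $q>n+1$.

We represent this factor by the radial mean body itself. To do so, we estimate how
far the support function of this body can be from log-concave along a Minkowski
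combination (Proposition~\ref{prop-mixed}). We then show that the error is absorbed
by two gains. One comes from homogeneity. The other comes from the fact that the
level sets of the covariogram are concave in Minkowski's sense, and not only in the
logarithmic sense (Proposition~\ref{prop-variance}).

The first variation of $\A_q$ is a measure $G_q(K,\cdot)$ on $\Sn$, which we call
the \textit{affine chord measure}; see \eqref{def-G}. Theorem~\ref{thm-main} gives
uniqueness in the corresponding Minkowski problem. For Minkowski problems for a
two-parameter family of chord measures, see \cite{Zhang26}.

\begin{thm}\label{thm-unique}
Let $q>1$ and $K,L\in\Kn$. If $G_q(K,\cdot)=G_q(L,\cdot)$, then $L$ is a translate
of $K$.
\end{thm}

Section~\ref{sec:prelim} fixes notation and treats a single direction.
Section~\ref{sec:mixed} contains the second-variation estimate, and
Section~\ref{sec:log} combines it with the logarithmic Brunn-Minkowski inequality.
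Theorems~\ref{thm-main} and~\ref{thm-dual} are proved in Section~\ref{sec:proof},
and Theorem~\ref{thm-unique} in Section~\ref{sec:unique}.
Section~\ref{sec:problems} lists some questions that remain open.

\section{Preliminaries}\label{sec:prelim}

Throughout, we write
\[
 p=q-1,\qquad d=n+q-1=n+p .
\]

\subsection{Convex bodies}\,

A convex body is a compact convex set with nonempty interior. We write $h_K$ for
its support function. If $0$ is an interior point, the radial function $\rho_K$ is
extended to $\R^n\setminus\{0\}$ as a function homogeneous of degree $-1$. A body
is of class $C_+^\infty$ if its boundary is smooth and has positive Gauss
curvature.

A family of convex bodies $L(\omega)$, indexed by an open convex subset of a
Euclidean space, is \textit{concave} if $h_{L(\omega)}(\xi)$ is concave in $\omega$
for every $\xi$. On relatively compact convex subsets, a concave family of
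origin-symmetric bodies is a uniform limit of concave families of origin-symmetric
$C_+^\infty$ bodies that depend smoothly on $\omega$. To see this, mollify the
support function in $\omega$, average it over rotations near the identity with a
smooth weight, and add $\varepsilon|\xi|$.

The covariogram of $K$ is $g_K(z)=|K\cap(K+z)|$. It is even. If $K_t=(1-t)K+tL$,
the Brunn-Minkowski inequality shows that $g_{K_t}(z)^{1/n}$ is jointly concave in
$(t,z)$ on its support; see \cite[Lemma~3.2]{LWZ}. Hence the \textit{convolution
bodies}
\begin{equation}\label{conv-bodies}
 C(t,a)=\{z:g_{K_t}(z)^{1/n}\geq a\},\qquad 0<a<|K_t|^{1/n},
\end{equation}
form a concave family of origin-symmetric convex bodies.

We also use Pr\'ekopa's theorem, which says that marginals of log-concave functions
are log-concave, and the Borell-Brascamp-Lieb inequality; see \cite{BL}.

\subsection{Directional chord integrals}\,

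For $p>0$ and $z\neq0$, set
\begin{equation}\label{def-J}
 J(K,z)=p\int_0^\infty g_K(\rho z)\rho^{p-1}\dd\rho .
\end{equation}
This function is even and homogeneous of degree $-p$ in $z$, and homogeneous of
degree $d$ in $K$. For $u\in\Sn$ and $\rho\geq0$, we have
$g_K(\rho u)=\int_{u^\perp}(X_K(y,u)-\rho)_+\dd y$, and therefore
\begin{equation}\label{J-Z}
 J(K,u)=\frac1qZ_q(K,u)=|K|\,\rho_{R_pK}(u)^p .
\end{equation}
The layer-cake formula gives
\begin{equation}\label{layer}
 J(K_t,u)=\int_0^{|K_t|^{1/n}}\rho_{C(t,a)}(u)^p\,na^{n-1}\dd a .
\end{equation}
By monotonicity and homogeneity, $Z_q(K,u)$ is continuous in $K$, uniformly in $u$.

\begin{lem}\label{lem-direction}
Let $q>0$, $u\in\Sn$, and $K_t=(1-t)K+tL$. Then $Z_q(K_t,u)^{1/d}$ is concave on
$[0,1]$. If it is affine, then $K$ and $L$ are homothetic.
\end{lem}

\begin{proof}
The function $X_{K_t}(y,u)$ is jointly concave in $(t,y)$ on its support. The
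Borell-Brascamp-Lieb inequality in $u^\perp$ gives the first assertion.

For the second, we may dilate $L$ so that $Z_q(K_t,u)$ is constant. For $0<t\leq1$,
the functions $X_K^q$, $X_{K_t}^q$ and $X_{K_{t/2}}^q$ then have equal integrals
and give equality in the Pr\'ekopa-Leindler inequality. By Dubuc's theorem
\cite[Th\'eor\`eme~12]{Dubuc}, $X_{K_t}$ agrees almost everywhere with a translate
of $X_K$. Hence $|K_t|=|K|$ for all $t$, and the equality case of the
Brunn-Minkowski inequality shows that $L$ is a translate of $K$.
\end{proof}

\subsection{Homogeneity and normalization}\label{sec:normalization}\,

A \textit{smooth path} is a family of $C_+^\infty$ bodies $K_t$, defined for $t$
near $0$, whose support functions are affine in $t$. For $c\in\R$,
\begin{equation}\label{rescale}
 \widetilde K_t=(1-ct)K_{t/(1-ct)}
\end{equation}
is again a smooth path, with support functions $h_{K_t}-ct\,h_{K_0}$. Suppose that
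$F$ is homogeneous of degree one and that $F(K_t)$ is smooth. Then
$F(\widetilde K_t)=(1-ct)F(K_{t/(1-ct)})$. Thus, at $t=0$, passing to
\eqref{rescale} subtracts $cF(K_0)$ from the first derivative of $F$ and does not
change its second derivative.

\section{A second-variation estimate for radial mean bodies}\label{sec:mixed}

In this section, $p>0$ and $K_t$ is a smooth path. We abbreviate $g_t=g_{K_t}$ and
$J(t,z)=J(K_t,z)$.

\subsection{Regularity}\,

\begin{lem}\label{lem-regular}
There is a smooth function $R(t,z)>0$, $z\neq0$, such that $g_t(\rho z)=0$ for
$\rho\geq R$ and
\begin{equation}\label{g-regular}
 g_t(\rho z)=(R(t,z)-\rho)^{\frac{n+1}2}\,w(t,z,\rho),\qquad 0\leq\rho\leq R(t,z),
\end{equation}
where $w$ is smooth and positive up to $\rho=0$ and $\rho=R$. Consequently $J$ is
smooth, and its derivatives of order at most two may be computed under the integral
sign in \eqref{def-J}.
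\end{lem}

\begin{proof}
For $\nu\in\Sn$, let $x\in\partial K_t$ have outer normal $\nu$. Write the second
endpoint of the chord through $x$ parallel to $z$ as $x-\lambda z$, with
$\lambda=0$ if $\langle\nu,z\rangle=0$. The function $\lambda(t,z,\nu)$ is smooth
where $\langle\nu,z\rangle\neq0$, by transversality. Near $\langle\nu,z\rangle=0$,
choose a smooth defining function $F$ of $K_t$ with positive definite Hessian near
the boundary. Taylor's formula gives
\[
 F(x-\lambda z)=-\lambda|\nabla F(x)|\langle\nu,z\rangle+\lambda^2F_1,
\]
with $F_1$ smooth and positive. By the implicit function theorem, $\lambda$ equals
$\langle\nu,z\rangle$ times a smooth positive function.

The open hemisphere $\{\langle\nu,z\rangle>0\}$ is diffeomorphic to the interior of
$K_t|z^\perp$, and in these coordinates $\lambda$ is a multiple of the chord-length
function, whose Hessian is negative definite. So $\lambda$ has exactly one critical
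point on the closed hemisphere. It is a nondegenerate maximum, and we call its
value $R$. If $s_t$ denotes the reciprocal Gauss curvature of $K_t$, then
\[
 g_t(\rho z)=\int_{\Sn}(\lambda-\rho)_+\langle\nu,z\rangle s_t(\nu)\dd\nu,
 \qquad\rho\geq0 .
\]
Every $\rho\in[0,R)$ is a regular value of $\lambda$, so the integral is smooth
there. For $\rho$ near $R$, the Morse lemma with parameters transforms it into
\[
 (R-\rho)^{\frac{n+1}2}\int_{\R^{n-1}}(1-|\xi|^2)_+\,
 w_1\bigl(t,z,\sqrt{R-\rho}\,\xi\bigr)\dd\xi
\]
with $w_1$ smooth and positive. The last integral is smooth and even in
$\sqrt{R-\rho}$, and hence smooth in $\rho$. This proves \eqref{g-regular}.

Smoothness of $J$ follows on substituting $\rho=Rx$. Since $(n+1)/2\geq3/2$, the
function $g_t(\rho z)$ is $C^1$ across $\rho=R$, and its second derivatives are
$O((R-\rho)^{-1/2})$. This justifies the last assertion.
\end{proof}

Set $j=\log J$ and
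\begin{equation}\label{def-delta}
 \delta(z)=\partial_tj(0,z),\qquad
 \kappa(z)=-\partial_t^2j(0,z),\qquad
 \kappa_0=\kappa-\frac{\delta^2}d .
\end{equation}
These functions are smooth, even, and homogeneous of degree zero. For
$f_u(t)=J(t,u)^{1/d}$, we have
\begin{equation}\label{kappa0}
 \kappa_0(u)=-d\,\frac{f_u''(0)}{f_u(0)}\geq0 .
\end{equation}
The rescaling \eqref{rescale} changes $\delta$ by a constant and leaves $\kappa_0$
unchanged.

\subsection{The radial velocity}\,

Fix $u\in\Sn$ and write $R=R(0,u)$. Consider the probability densities
\[
 m_t(\rho)=\frac{p\rho^{p-1}g_t(\rho u)}{J(t,u)},\qquad\rho>0,
\]
and let $\E_u$ denote expectation with respect to $m=m_0$. Define $\varphi$ on
$(0,R)$ by
\begin{equation}\label{def-phi}
 \rho\,m(\rho)\varphi(\rho)=-\partial_t\big|_{t=0}\int_0^\rho m_t(s)\dd s .
\end{equation}
Thus $\varphi$ is the logarithmic velocity of the quantiles of $m_t$. The next
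lemma uses more than the concavity of $g_t^{1/n}$. It depends on the fact that
$-\partial_\rho g_t(\rho u)$ is the volume of a convex set of dimension $n-1$.

\begin{lem}\label{lem-velocity}
If $\delta(u)=0$, then
\[
 \E_u\varphi^2\leq\frac n{pd}\,\kappa(u).
\]
\end{lem}

\begin{proof}
Write $J(t)=J(t,u)$ and
\[
 A_t(\rho)=-\partial_\rho g_t(\rho u)=|\{y\in u^\perp:X_{K_t}(y,u)\geq\rho\}|,
 \qquad\rho>0.
\]
By the Brunn-Minkowski inequality in $u^\perp$, the function $A_t(\rho)^{1/(n-1)}$
is jointly concave on its support. Integration by parts gives
$J(t)=\int_0^\infty A_t(\rho)\rho^p\dd\rho$. Let
\[
 H_t(\rho)=\frac1{J(t)}\int_0^\rho A_t(s)s^p\dd s,
\]
and let $r_t$ be the inverse of $H_t$ on $(0,1)$, so that
$A_t(r_t)\,r_t^p\,r_t'=J(t)$. Define $\eta$ on $(0,R)$ by
$\eta(r_0)=\partial_t|_{t=0}\log r_t$.

We first bound $\eta$. Let the subscripts $\pm$ refer to $t=\pm h$, and put
$\bar r=(r_++r_-)/2$. Concavity and H\"older's inequality give
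\[
 A_0(\bar r)\,\bar r'\geq
 \left(\frac{(A_+(r_+)r_+')^{1/n}+(A_-(r_-)r_-')^{1/n}}2\right)^n .
\]
Since $A_\pm(r_\pm)r_\pm'=J_\pm r_\pm^{-p}$, it follows that
\[
 J(0)\geq\int_0^1\bar r^{\,p}A_0(\bar r)\,\bar r'\dd x
 \geq\sqrt{J_+J_-}\int_0^1(\cosh e_1)^p(\cosh e_2)^n\dd x,
\]
where
\[
 e_1=\frac12\log\frac{r_+}{r_-},\qquad
 e_2=\frac1{2n}\log\frac{J_+}{J_-}-\frac pn\,e_1 .
\]
As $h\to0$, we have $e_1/h\to\eta(r_0)$ and, because $\delta(u)=0$, also
$e_2/h\to-p\,\eta(r_0)/n$. Moreover,
$J(0)/\sqrt{J_+J_-}=1+\kappa(u)h^2/2+o(h^2)$. Fatou's lemma yields
\begin{equation}\label{eta-bound}
 \Bigl(p+\frac{p^2}n\Bigr)\frac1{J(0)}\int_0^R\eta(s)^2A_0(s)s^p\dd s\leq\kappa(u).
\end{equation}

We now compare $\varphi$ with $\eta$. The density $m_t$ is that of the product of
two independent random variables, one with distribution function $H_t$ and the
other with density $pb^{p-1}$ on $(0,1)$. Hence
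\[
 \int_0^\rho m_t(s)\dd s=p\rho^p\int_\rho^\infty H_t(s)s^{-p-1}\dd s .
\]
By Lemma~\ref{lem-regular}, $H_t(s)$ is $C^1$. At $t=0$, its $t$-derivative equals
$-s^{p+1}A_0(s)\eta(s)/J(0)$ for $s<R$ and vanishes for $s\geq R$. Differentiating
and using \eqref{def-phi}, we obtain
\[
 g_0(\rho u)\,\varphi(\rho)=\int_\rho^R\eta(s)A_0(s)\dd s .
\]
Since $g_0(\rho u)=\int_\rho^RA_0(s)\dd s$, the Cauchy-Schwarz inequality gives
\[
 g_0(\rho u)\,\varphi(\rho)^2\leq\int_\rho^R\eta(s)^2A_0(s)\dd s .
\]
Multiply by $p\rho^{p-1}/J(0)$, integrate, and apply \eqref{eta-bound}, noting that
$p+p^2/n=pd/n$.
\end{proof}

\subsection{The mixed derivative}\,

For $\tau=0$, the following proposition says that $J(0,\cdot)^{-1/p}$ is convex.
This is the theorem of Ball \cite{Ball} and of Gardner and Zhang \cite{GZ}, which
goes back to Busemann's theorem on sections.

\begin{prop}\label{prop-mixed}
Set $\Lambda=1+\frac n{pd}$. At $t=0$, for all $z\neq0$, $\zeta\in\R^n$ and
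$\tau\in\R$,
\begin{equation}\label{mixed}
 2\tau\,\partial_\zeta\delta+\partial_\zeta^2j-\frac1p(\partial_\zeta j)^2
 \leq\Lambda\kappa_0\tau^2 .
\end{equation}
\end{prop}

\begin{proof}
By homogeneity, we may take $z=u\in\Sn$, and the left side does not change when a
multiple of $u$ is added to $\zeta$. Since $\partial_uj=-p$, we may assume that
$\partial_\zeta j(0,u)=0$. Neither side changes under \eqref{rescale}, so we may
also assume that $\delta(u)=0$. Then $\kappa_0(u)=\kappa(u)$.

Let $U(t,x)=-\log g_t(x)$, which is jointly convex. All its derivatives below are
evaluated at $(0,\rho u)$. Put
\[
 a=\partial_tU,\qquad b=\rho\,\partial_\zeta U,\qquad c=\tau a+b,\qquad
 v=(\tau,\rho\zeta)\in\R\times\R^n .
\]
Our normalizations say that $\E_ua=\E_ub=0$. Differentiating
$\log J(s\tau,u+s\zeta)$ twice at $s=0$, we find
\begin{equation}\label{second-j}
 -\kappa\tau^2+2\tau\,\partial_\zeta\delta+\partial_\zeta^2j
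 =\E_uc^2-\E_u\nabla^2U(v,v).
\end{equation}

Let $D=\rho\frac{\mathrm d}{\mathrm d\rho}$, and define
\[
 T\chi=\frac{(\rho m\chi)'}m=D\chi+(p-DU)\chi .
\]
By \eqref{def-phi}, $T\varphi=a$. Likewise, $\psi=(\rho m)^{-1}\int_0^\rho bm$
satisfies $T\psi=b$. By \eqref{g-regular}, the functions $(R-\rho)a$ and
$(R-\rho)b$ are smooth on $[0,R]$. Since $a$ and $b$ have mean zero, $\varphi$ and
$\psi$ are smooth on $[0,R]$ as well. We have
\[
 \E_u[\chi_1T\chi_2]=-\E_u[\chi_2D\chi_1]
\]
whenever $(R-\rho)\chi_1$ and $\chi_2$ are smooth on $[0,R]$. Indeed, the boundary
terms are $O(\rho^p)$ at $0$ and $O((R-\rho)^{(n-1)/2})$ at $R$.

Set $\chi=\tau\varphi+\psi$, so that $T\chi=c$, and let $e=(0,\rho u)$. The chain
rule gives $\nabla^2U(v,e)=Dc-b$ and $\nabla^2U(e,e)=D^2U-DU$. Hence, by convexity,
\begin{equation}\label{convexity}
 0\leq\nabla^2U(v+\chi e,v+\chi e)
 =\nabla^2U(v,v)+2\chi(Dc-b)+\chi^2(D^2U-DU).
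\end{equation}
We integrate by parts, using $Dc=T(D\chi)-\chi D^2U$ and $\E_uT(\chi^2)=0$:
\begin{align*}
 \E_u[\chi Dc]&=-\E_uc^2,&
 \E_u[\chi b]&=-\E_u[\psi D\chi],\\
 \E_u[\chi^2D^2U]&=\E_uc^2-\E_u(D\chi)^2,&
 \E_u[\chi^2DU]&=\E_u[p\chi^2+2\chi D\chi].
\end{align*}
Since $\chi-\psi=\tau\varphi$, taking expectations in \eqref{convexity} gives
\[
 \E_uc^2-\E_u\nabla^2U(v,v)
 \leq-\E_u\bigl[(D\chi)^2+2\tau\varphi D\chi+p\chi^2\bigr]
 \leq\tau^2\,\E_u\varphi^2 .
\]
Now \eqref{mixed} follows from \eqref{second-j} and Lemma~\ref{lem-velocity}.
\end{proof}

\section{The logarithmic inequality and convolution bodies}\label{sec:log}

We use the logarithmic Brunn-Minkowski inequality in the following form.

\begin{thm}[\cite{OpenAI}]\label{thm-logBM}
If $K,L\in\Kn$ are origin-symmetric and $0\leq\lambda\leq1$, then
\[
 \bigl|\{x:\langle x,\xi\rangle\leq h_K(\xi)^{1-\lambda}h_L(\xi)^\lambda
 \text{ for all }\xi\in\Sn\}\bigr|\geq|K|^{1-\lambda}|L|^\lambda .
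\]
\end{thm}

In this section, $M$ is a fixed origin-symmetric convex body and $0<r\leq n$.

\subsection{A local form for several bodies}\,

Consider smooth functions $\ell(s,z)$, defined for $s$ in an interval and $z\neq0$,
that are even in $z$ and satisfy $\ell(s,\lambda z)=\ell(s,z)-\log\lambda$ for
$\lambda>0$. Put
\[
 Q_\ell(\tau,\zeta)=\tau^2\partial_s^2\ell+2\tau\,\partial_s\partial_\zeta\ell
 +\partial_\zeta^2\ell-(\partial_\zeta\ell)^2 .
\]
This quadratic form does not change when a multiple of $z$ is added to $\zeta$. We
call $\ell$ \textit{admissible} at $s_0$ if $Q_\ell\leq0$ at every point $(s_0,z)$.
We call it \textit{strictly admissible} if, in addition, $Q_\ell$ vanishes only on
multiples of $(0,z)$. By compactness, strict admissibility at $s_0$ persists for
$s$ near $s_0$.

\begin{lem}\label{lem-admissible}
\begin{enumerate}
\item Let $\ell$ be admissible at $0$. For all small $\varepsilon>0$, the function
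\[
 \ell^\varepsilon(s,z)=\ell(s,z)-\log\bigl(1+\varepsilon|z|e^{\ell(0,z)}\bigr)
 -\sqrt\varepsilon\,s^2
\]
is strictly admissible at $0$.
\item Let $L(s)$ be a smooth concave family of origin-symmetric $C_+^\infty$
bodies. Put $\ell=\log\rho_{L(s)}$ and $y=\partial_s\ell(0,\cdot)$. Then
$\ell+s^2y^2/2$ is admissible at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $F=e^{-\ell(0,\cdot)}$ and $\beta=F/(F+\varepsilon|z|)$. Then
$Q_\ell(0,\zeta)=-\partial_\zeta^2F/F$ and
$e^{-\ell^\varepsilon(0,\cdot)}=F+\varepsilon|z|$. Hence, at $s=0$,
\[
 Q_{\ell^\varepsilon}(\tau,\zeta)=\beta Q_\ell(\tau/\beta,\zeta)
 +\tau^2\bigl((1-\beta^{-1})\partial_s^2\ell-2\sqrt\varepsilon\bigr)
 -\frac{\varepsilon\,\partial_\zeta^2|z|}{F+\varepsilon|z|}.
\]
The assertion follows because $\beta=1+O(\varepsilon)$ uniformly in $z$.

For (2), we may take $z\in\partial L(0)$ and add a multiple of $z$ to $\zeta$ so
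that $\tau y+\partial_\zeta\ell=0$. Then $(\tau,\zeta)$ is tangent to the boundary
$\{\ell=0\}$ of the convex set $\{(s,x):x\in L(s)\}$. The Hessian of $\ell$ is
therefore nonpositive in this direction, and
$Q_\ell(\tau,\zeta)\leq-(\partial_\zeta\ell)^2=-\tau^2y^2$.
\end{proof}

The next lemma is a local form of Theorem~\ref{thm-logBM}; compare \cite{KM}. The
use of intersections and Pr\'ekopa's theorem to pass from volume to other measures
follows Saroglou \cite{Saroglou}.

\begin{lem}\label{lem-local}
Let $\ell_1,\dots,\ell_k$ be admissible at $0$, and let $p_1,\dots,p_k>0$ have sum
$r$. Set $S=\sum_ip_i\ell_i$. Then, at $s=0$,
\begin{equation}\label{local}
 \Var(\partial_sS)+\E\,\partial_s^2S\leq0,
\end{equation}
where the probability measure on $\Sn$ is proportional to
$e^{S(0,\cdot)}\rho_M^{n-r}\dd\sigma$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-admissible}(1), we may assume that each $\ell_i$ is strictly
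admissible on an interval about $0$. Then $e^{-\ell_i(s,\cdot)}$ is the norm of an
origin-symmetric $C_+^\infty$ body $L_i(s)$. For $\xi\neq0$,
\[
 \log h_{L_i(s)}(\xi)=\max\{\ell_i(s,z):\langle z,\xi\rangle=1\}.
\]
The maximizer $z(s)$ is unique and nondegenerate, and hence smooth in $s$. Since
$\partial_\zeta\ell_i=0$ there for $\zeta\perp\xi$, the second derivative of the
maximum is $Q_{\ell_i}(1,z'(s))<0$. Thus $h_{L_i(s)}(\xi)$ is log-concave in $s$.

If $r<n$, adjoin the constant family $M$ with exponent $n-r$. We may therefore
assume that $\sum_{i=1}^kp_i=n$. For $x\in\R^{k-1}$, put $x_k=0$ and
\[
 P(s,x)=\bigcap_{i=1}^ke^{-x_i}L_i(s).
\]
The support function of each $e^{-x_i}L_i(s)$ is log-concave in $(s,x)$. So the
logarithmic combination of two of the bodies $P(s,x)$ is contained in the body with
the interpolated parameters. By Theorem~\ref{thm-logBM}, $|P(s,x)|$ is log-concave.
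Polar coordinates and the substitution $x_i\mapsto x_i+\ell_i-\ell_k$ give
\[
 \int_{\R^{k-1}}|P(s,x)|\,e^{\sum_ip_ix_i}\dd x
 =c\int_{\Sn}\prod_{i=1}^k\rho_{L_i(s)}^{p_i}\dd\sigma,
\]
where $c=\omega_n\int e^{\sum_ip_ix_i-n\max_ix_i}\dd x$ is finite. By Pr\'ekopa's
theorem, the right side is log-concave in $s$. This is \eqref{local}.
\end{proof}

\subsection{The variance inequality}\,

Let $p>0$, let $K_t$ be a smooth path, and write
\[
 \gamma=\frac rp=N+\theta,\qquad N\in\{0,1,2,\dots\},\quad0\leq\theta<1 .
\]
Let $\E_*$ denote expectation for the probability measure on $\Sn$ proportional to
$J(0,\cdot)^\gamma\rho_M^{n-r}\dd\sigma$.

\begin{prop}\label{prop-variance}
If $\E_*\delta=0$, then
\begin{equation}\label{variance}
 \Bigl(\gamma^2+\frac Np+\frac{\theta\Lambda}d\Bigr)\E_*\delta^2
 \leq(N+\theta\Lambda)\,\E_*\kappa .
\end{equation}
\end{prop}

\begin{proof}
Proposition~\ref{prop-mixed} says exactly that
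\[
 \ell_0(t,z)=\frac1p\Bigl(j(0,z)+t\delta(z)-\frac{t^2}2\Lambda\kappa_0(z)\Bigr)
\]
is admissible at $t=0$. Fix a small $\varepsilon>0$. Then $\ell_0^\varepsilon$ is
strictly admissible for all $t$ near $0$. Define
\[
 \Theta(t,u)=\frac{t\,\delta(u)}p-\frac{t^2}2\bigl(B\,\delta(u)^2+\varepsilon\bigr),
 \qquad B=\frac Np+\frac1{p^2}+\frac{2\theta}p .
\]
With the convolution bodies \eqref{conv-bodies}, set
\[
 W(t,a_1,\dots,a_N)=\int_{\Sn}\Bigl(\prod_{i=1}^N\rho_{C(t,a_i)}^{\,p}\Bigr)
 \exp\bigl(\theta p\,\ell_0^\varepsilon+\Theta\bigr)\,\rho_M^{n-r}\dd\sigma .
\]

We claim that $W$ is log-concave on the convex set where $|t|<t_1$ and
$0<a_i<|K_t|^{1/n}$, for some $t_1>0$ that depends only on $\ell_0^\varepsilon$,
$\Theta$ and the exponents. Because $t_1$ does not depend on the family $C$, it
suffices to prove the claim when $C$ is replaced by a smooth concave family of
origin-symmetric $C_+^\infty$ bodies.

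Fix a point $(t,a)$ and a direction $(\tau,\alpha)$. Let primes denote derivatives
at $s=0$ along the line $(t+s\tau,a+s\alpha)$. Put
\[
 \ell_i=\log\rho_{C(t+s\tau,a_i+s\alpha_i)},\qquad
 Y=p\sum_{i=1}^N\ell_i',\qquad
 Y_0=\theta p\,(\ell_0^\varepsilon)' .
\]
Expectations without a subscript refer to the probability measure proportional to
the integrand of $W(t,a)$. We will need \eqref{local} for this measure, and so we
must account for the factor $e^{\Theta(t,\cdot)}$, which is not constant when
$t\neq0$. Suppose first that $\theta>0$, and set
\[
 \widehat\ell_0(s,z)=\ell_0^\varepsilon(t+s\tau,z)+\frac{\Theta(t,z)}{\theta p},
\]
where $\Theta$ is extended to be homogeneous of degree zero in $z$. The added term
does not depend on $s$, and it tends to zero in $C^2(\Sn)$ as $t\to0$. Since
$\ell_0^\varepsilon$ is strictly admissible at $0$, the function $\widehat\ell_0$
is admissible at $s=0$, for every $\tau$, once $t_1$ is small.

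Apply Lemma~\ref{lem-local} to $\widehat\ell_0$, with exponent $\theta p$, and to
the functions $\ell_i+s^2(\ell_i')^2/2$, with exponent $p$. The latter are
admissible by Lemma~\ref{lem-admissible}(2). We obtain
\begin{equation}\label{gain}
 \Var(Y+Y_0)+\E\Bigl[p\sum_{i=1}^N\ell_i''+\theta p\,(\ell_0^\varepsilon)''\Bigr]
 \leq-p\sum_{i=1}^N\E(\ell_i')^2 .
\end{equation}
Also, $2\Cov(Y,\Theta')\leq p\sum_i\E(\ell_i')^2+Np\Var\Theta'$. Therefore
\begin{align*}
 (\log W)''
 &=\Var(Y+Y_0+\Theta')
   +\E\Bigl[p\sum_{i=1}^N\ell_i''+\theta p\,(\ell_0^\varepsilon)''+\Theta''\Bigr]\\
 &\leq(Np+1)\Var\Theta'+2\Cov(Y_0,\Theta')+\E\,\Theta'' .
\end{align*}
Uniformly on the sphere, we have $\Theta'=\tau(\delta/p+O(t))$ and
$Y_0=\tau(\theta\delta+O(t))$. By the choice of $B$, the last line equals
\[
 \tau^2\bigl(B\Var\delta-B\,\E\delta^2-\varepsilon+O(t)\bigr),
\]
with an error term independent of the measure. This is nonpositive when $t_1$ is
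small, and the claim follows for $\theta>0$.

Multiply $W$ by $\prod_ina_i^{n-1}$ and integrate in $a$. By \eqref{layer} and
Pr\'ekopa's theorem,
\[
 t\longmapsto\int_{\Sn}\exp\bigl(Nj+\theta p\,\ell_0^\varepsilon+\Theta\bigr)
 \rho_M^{n-r}\dd\sigma
\]
is log-concave near $0$. Differentiating twice at $t=0$ and letting
$\varepsilon\to0$, we get
\begin{equation}\label{pre-variance}
 \Bigl(\gamma+\frac1p\Bigr)^2\E_*\delta^2
 \leq N\,\E_*\kappa+\theta\Lambda\,\E_*\kappa_0+B\,\E_*\delta^2 .
\end{equation}
Since $(\gamma+1/p)^2-B=\gamma^2+N/p$ and $\kappa_0=\kappa-\delta^2/d$, this is
\eqref{variance}.

Finally, suppose that $\theta=0$. Keep $r$ fixed and replace $p$ by a slightly
smaller number $\tilde p$, so that $r/\tilde p$ has integer part $N$ and a positive
fractional part. Rescale the path by \eqref{rescale} so that $\E_*\delta=0$ holds
for $\tilde p$, and apply the case just proved. By Lemma~\ref{lem-regular}, all
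terms depend continuously on $\tilde p$, and the rescaling constant tends to zero
as $\tilde p\uparrow p$. In the limit we obtain \eqref{variance}.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-dual}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm-dual}]
Let $K_t=(1-t)K+tL$ and
\[
 F(t)=\left(\int_{\Sn}J(K_t,u)^\gamma\rho_M(u)^{n-r}\dd\sigma(u)\right)^{\frac1{\gamma d}},
 \qquad f_u(t)=J(K_t,u)^{\frac1d}.
\]
By \eqref{J-Z}, $F(t)$ is a constant multiple of $\A_{q,r}(K_t;M)^{1/d}$.

We first compare the two coefficients in \eqref{variance}. Since
$\Lambda-1=n/(pd)$ and $Np+\theta p=r$, we have
\[
 \gamma^2+\frac Np+\frac{\theta\Lambda}d-\gamma(N+\theta\Lambda)
 =\frac{(Nn+r-\theta\gamma n)+\theta p(\Lambda-1)}{pd}.
\]
The first term of the numerator is nonnegative by \eqref{condition}, and it is
positive if $\theta=0$. The second is positive if $\theta>0$. Hence
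Proposition~\ref{prop-variance} provides $c_1=c_1(n,p,r)>0$ such that
\begin{equation}\label{strict}
 \gamma\,\E_*\delta^2\leq(1-c_1)\,\E_*\kappa
 \qquad\text{whenever }\E_*\delta=0 .
\end{equation}

Assume that $K$ and $L$ are of class $C_+^\infty$. We claim that, on $(0,1)$,
\begin{equation}\label{F-second}
 \frac{F''}F\leq c_1\,\E_*\frac{f_u''}{f_u},
\end{equation}
where $\E_*$ is formed with the body $K_t$. Shift the parameter so that the point
under consideration is $t=0$. By Section~\ref{sec:normalization}, neither side
changes under \eqref{rescale}, so we may assume that $\E_*\delta=0$. Then
$F'(0)=0$, and \eqref{strict} and \eqref{kappa0} give
\[
 \frac{F''}F=\frac{\gamma\,\E_*\delta^2-\E_*\kappa}d
 \leq-\frac{c_1}d\,\E_*\kappa\leq-\frac{c_1}d\,\E_*\kappa_0
 =c_1\,\E_*\frac{f_u''}{f_u}.
\]

Since $f_u''\leq0$, it follows from \eqref{F-second} that
\begin{equation}\label{difference}
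 F-c_2\int_{\Sn}f_u\dd\sigma(u)\quad\text{is concave on }[0,1].
\end{equation}
Here $c_2>0$ depends only on $n,p,r,M$ and on positive upper and lower bounds for
$J(K_t,u)$. By approximation, \eqref{difference} holds for arbitrary $K,L\in\Kn$.

Each $f_u$ is concave by Lemma~\ref{lem-direction}, so $F$ is concave. This is the
asserted inequality. If equality holds for some $0<t<1$, then $F$ is affine. By
\eqref{difference}, the concave function $\int f_u\dd\sigma$ is then affine, and so
is $f_u$ for almost every $u$. Lemma~\ref{lem-direction} shows that $K$ and $L$ are
homothetic. Conversely, homothetic bodies give equality because the functional is
homogeneous and invariant under translations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $q>1$, take $r=n$ in Theorem~\ref{thm-dual}. The case $q=1$ is classical. For
$0<q<1$, the function $\A_q(K_t)^{1/d}$ is a power mean with negative exponent of
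the concave functions $Z_q(K_t,u)^{1/d}$. Such a mean is concave and strictly
increasing. This gives \eqref{BM-A}, and equality forces $Z_q(K_t,u)^{1/d}$ to be
affine for almost every $u$. Lemma~\ref{lem-direction} completes the proof.
\end{proof}

\section{Minkowski inequalities and uniqueness}\label{sec:unique}

In this section, $q>1$ and $\gamma=n/p$. For $K\in\Kn$ with Gauss map $\nu_K$, and
a Borel set $\eta\subset\Sn$, define
\begin{equation}\label{def-G}
 G_q(K,\eta)=2q\int_{\nu_K^{-1}(\eta)}\int_{\Sn}
 \left(\frac{Z_q(K,u)}{\A_q(K)}\right)^{\gamma-1}\rho_{K,x}(u)^{q-1}
 \dd\sigma(u)\dd\mathcal H^{n-1}(x).
\end{equation}
Without the first factor of the integrand, this is the chord measure of
\cite{LXYZ}.

\begin{lem}\label{lem-variation}
For $K,L\in\Kn$,
\[
 \left.\frac{\mathrm d}{\mathrm ds}\right|_{s=0^+}\A_q(K+sL)
 =\int_{\Sn}h_L\dd G_q(K,\cdot).
\]
\end{lem}

\begin{proof}
Assume first that the origin is interior to $K$ and $L$. Then
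$K\subset K+sL\subset(1+cs)K$ for some $c>0$, so $Z_q(K+sL,u)-Z_q(K,u)=O(s)$
uniformly in $u$. With $w=(Z_q(K,\cdot)/\A_q(K))^{\gamma-1}$, Taylor's formula gives
\[
 \A_q(K+sL)-\A_q(K)
 =\int_{\Sn}w(u)\bigl(Z_q(K+sL,u)-Z_q(K,u)\bigr)\dd\sigma(u)+O(s^2).
\]
The kernel $k(z)=\frac{q(q-1)}{n\omega_n}w(z/|z|)|z|^{q-n-1}$ is even and locally
integrable. For every convex body $K'$, polar coordinates give
\[
 \int_{\Sn}w\,Z_q(K',\cdot)\dd\sigma=\int_{K'}\int_{K'}k(x-y)\dd x\dd y .
\]
The potential $P(x)=\int_Kk(x-y)\dd y$ is continuous on $\R^n$, and it equals
$q\int w\,\rho_{K,x}^{q-1}\dd\sigma$ for $x\in K$. The set $S_s=(K+sL)\setminus K$
has volume $O(s)$, so the integral of $k(x-y)$ over $S_s\times S_s$ is $o(s)$.
Therefore
\[
 \A_q(K+sL)-\A_q(K)=2\int_{S_s}P\dd x+o(s)
 =2s\int_{\partial K}P\,h_L(\nu_K)\dd\mathcal H^{n-1}+o(s).
\]
The last step uses polar coordinates, dominated convergence, and the standard fact
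that, for almost every $u$, the derivative of $\log\rho_{K+sL}(u)$ at $s=0$ is
$h_L/h_K$ evaluated at $\nu_K(\rho_K(u)u)$; see \cite{HLYZ}.

This proves the formula in the present case. Small translations of $L$ show that
$G_q(K,\cdot)$ has its centroid at the origin, and the general case follows.
\end{proof}

Taking $L=K$ gives $\int h_K\dd G_q(K,\cdot)=d\,\A_q(K)$.

\begin{thm}\label{thm-Minkowski}
For $q>1$ and $K,L\in\Kn$,
\begin{equation}\label{Minkowski}
 \frac1d\int_{\Sn}h_L\dd G_q(K,\cdot)\geq\A_q(K)^{\frac{d-1}d}\A_q(L)^{\frac1d},
\end{equation}
with equality exactly when $K$ and $L$ are homothetic.
\end{thm}

\begin{proof}
By Theorem~\ref{thm-main}, the function
\[
 s\longmapsto\A_q(K+sL)^{1/d}-\A_q(K)^{1/d}-s\,\A_q(L)^{1/d}
\]
is concave and nonnegative on $[0,\infty)$, and it vanishes at $0$. Its derivative
at $0$ is therefore nonnegative, and is zero only if the function vanishes
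identically. Now apply Lemma~\ref{lem-variation} and the equality case of
Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
If the two measures agree, the left side of \eqref{Minkowski} equals $\A_q(L)$, so
$\A_q(L)\geq\A_q(K)$. Exchanging $K$ and $L$ gives $\A_q(K)=\A_q(L)$. Thus equality
holds in \eqref{Minkowski}, and the bodies are homothetic with ratio one.
\end{proof}

The measure $G_q(B^n,\cdot)$ is rotation invariant. Taking the first body in
\eqref{Minkowski} to be $B^n$ and using the affine invariance of $\A_q$, we obtain
an inequality for the mean width $\overline w$.

\begin{cor}
For $q>1$, $K\in\Kn$ and $T\in\mathrm{SL}(n)$,
\[
 \A_q(K)\leq\A_q(B^n)\left(\frac{\overline w(TK)}2\right)^{n+q-1},
\]
with equality exactly when $TK$ is a ball.
\end{cor}

For $q>n+1$, ellipsoids minimize $\A_q$ among bodies of given volume \cite{HL2}, so
this corollary strengthens Urysohn's inequality.

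\section{Further problems}\label{sec:problems}

Theorem~\ref{thm-main} settles the affine inequality for all $q>0$. It does not
determine the exact range of the Euclidean inequality, which is asked for in
\cite{LWZ}. For $r<n$, Theorem~\ref{thm-dual} is incomplete: condition
\eqref{condition} comes from our estimates, and we know no counterexample without
it.

\begin{prob}
Is $\A_{q,r}(\cdot\,;M)^{1/(n+q-1)}$ concave for all $q>1$ and $0<r<n$?
\end{prob}

By \eqref{A-radial}, Theorem~\ref{thm-main} concerns a weighted geometric mean of
$|K|^{1/n}$ and $|R_pK|^{1/n}$ when $p>0$. The second factor alone is concave for
$p=n$, where $|R_nK|=|K|$, and in the limit $p\to\infty$.

\begin{prob}
Is $|R_pK|^{1/n}$ concave under Minkowski addition for every $p>n$?
\end{prob}

\end{document}
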